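\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,dsfont,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cn}[1]{\left\|#1\right\|_{\mathrm{code}}}

\begin{document}
\title{\textbf{Second-order classical capacities of memoryless\\ but not identical quantum channels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine to second order how many classical messages can be sent through $n$ independent quantum channels that may all be different. If the local dimensions are at most $d$, the logarithm of this number equals a Gaussian approximation optimized over product inputs. The remainder is $O(n^{2/5}\log^{7/5}(nd))$ with entanglement assistance, and $O(\log(nd))$ for unassisted codes with separable inputs. The constants depend only on the error probability. For lossy bosonic channels with varying transmissivity and a cutoff on the total photon number, we find the exact assisted and unassisted dispersions, with remainder $O(\log n)$. They are strictly smaller than the variances in the known achievability bounds, even for identical channels.
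\end{abstract}

\section{Introduction}

The capacity of a quantum channel describes infinitely many uses of one fixed map. An actual link is used finitely many times, and its noise often changes during the transmission in a way that both parties know. One then wants the largest number of messages that can be sent through $\cN_1\otimes\cdots\otimes\cN_n$ with error probability $\varepsilon$. Khabbazi Oskouei and Mancini \cite{OM} studied this model. They obtained second-order lower bounds under a Lyapunov condition, stated first-order capacity formulae, and applied them to lossy bosonic channels. First-order strong converses for such products can be drawn from \cite{GW,CT}.

Matching second-order upper bounds are known for \textit{identical} finite-dimensional channels. For the entanglement assisted capacity \cite{BSST}, the second-order term was conjectured in Ref.~\cite{DTW} and recently established by Fang and Song \cite{FS}, with remainder $O(\log n)$, and by Berta and Cheng \cite{BC}, with remainder $o(\sqrt n)$. Both proofs fix the dimensions and reduce the problem to the symmetric subspace, a step that is unavailable when the channels differ. Unassisted codes with product inputs were treated in Ref.~\cite{TT15}. Song and Fang \cite{SF} allowed entangled codewords for several classes of channels, and showed that the usual two-term formula can be off by order $n^{1/3}$ even at positive dispersion. Classical channels varying within a finite set were analyzed in Ref.~\cite{TT14}. For the pure-loss bosonic channel, a strong converse holds under a photon number cutoff \cite{WW}. Wilde, Renes and Guha \cite{WRG} gave a second-order lower bound and left the converse and the assisted case open. We know of no second-order converse for either.

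Here we prove second-order coding theorems without any symmetry between the uses. Theorems~\ref{thm:ea} and \ref{thm:un} hold for every sequence of channels. They assume neither convergence of the sequence, nor uniqueness of optimal inputs, nor a lower bound on the variances. The dimension enters only through its logarithm, so it may grow with $n$. Theorem~\ref{thm:bos} gives both dispersions of lossy bosonic channels. The main tool is a central limit theorem in operator norm for the Stinespring isometry, which controls all entangled inputs at once. For identical channels of fixed dimension, the remainder of Ref.~\cite{FS} is smaller than that of Theorem~\ref{thm:ea}.

Section~\ref{sec:prel} collects the tools. Sections~\ref{sec:ea} and \ref{sec:un} treat assisted and unassisted communication. Section~\ref{sec:bos} deals with lossy bosonic channels, Section~\ref{sec:ex} gives examples and Section~\ref{sec:con} concludes. The two limit theorems that we need are proved in Appendix~\ref{app}.

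\section{Preliminaries}\label{sec:prel}

Logarithms are natural, $\|\cdot\|$ is the operator norm and $\Phi$ is the standard normal distribution function. We fix $\varepsilon\in(0,1)$ and, for $n,d\geq2$, put
\begin{equation}
z=\Phi^{-1}(\varepsilon),\qquad \ell=\log(nd),\qquad \delta=(nd)^{-4},\qquad b=12\ell .
\end{equation}
The letter $K$ denotes positive constants that may change from line to line. Outside the bosonic setting they depend only on $\varepsilon$, and $n$ is assumed to exceed a threshold $n_0$ that depends only on $\varepsilon$.

Let $\rho=\sum_x\lambda_x|x\rangle\langle x|$ be a state and $\sigma=\sum_y\mu_y|y\rangle\langle y|$ a positive operator whose support contains that of $\rho$. The Nussbaum--Szko{\l}a variable $Z(\rho\|\sigma)$ \cite{NS} takes the value $\log\lambda_x-\log\mu_y$ with probability $\lambda_x|\langle x|y\rangle|^2$. Its mean and variance are the relative entropy $D(\rho\|\sigma)$ and its variance $V(\rho\|\sigma)$. For tensor products it is a sum of independent variables.

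Let $\omega_{RB}$ result from sending the part $A$ of a state $\rho_{RA}$ through a channel. Cheng \cite{Cheng} showed that position-based coding gives an assisted code with $M$ messages, channel input $\rho_A$, and error at most $\Tr(\one-T)\omega_{RB}+(M-1)\Tr T(\omega_R\otimes\omega_B)$ for every $0\leq T\leq\one$. If $R$ is the classical label of a finite ensemble, the same bound holds for an unassisted code with codewords from that ensemble. Li \cite{Li} showed that for each real $r$ some $T$ has $\Tr(\one-T)\rho\leq\Pr\{Z(\rho\|\sigma)<r\}$ and $\Tr T\sigma\leq e^{-r}$. Hence, in both settings, there is a code with
\begin{equation}\label{eq:direct}
p_{\rm e}\leq\Pr\{Z(\omega_{RB}\|\omega_R\otimes\omega_B)<r\}+(M-1)e^{-r}.
\end{equation}
In the other direction \cite{NS,JOPS}, every $0\leq T\leq\one$ and all real $r,r'$ satisfy
\begin{equation}\label{eq:test}
\Tr T\rho\leq\Pr\{Z(\rho\|\sigma)>r\}+e^{r-r'}+e^{r'}\Tr T\sigma .
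\end{equation}
Indeed, $\Tr(\one-T)\rho+e^{r'}\Tr T\sigma\geq\sum_{x,y}[\lambda_x|\langle x|\one-T|y\rangle|^2+e^{r'}\mu_y|\langle x|T|y\rangle|^2]$, and by Cauchy--Schwarz this is at least $\E(1+e^{Z-r'})^{-1}$.

To obtain bounded variables we \emph{regularize}, replacing $\log p$ by $\log(p+\delta)$ for each eigenvalue $p$. Since $\log^2(1+u)\leq u$ for $u\geq0$, an index $x$ with law $(p_x)$ on at most $d^2$ points satisfies
\begin{equation}\label{eq:reg}
\E[\log(p_x+\delta)-\log p_x]^2\leq\delta d^2\leq n^{-4}.
\end{equation}
If $\dim R,\dim B\leq d$, then $Z=Z(\omega_{RB}\|\omega_R\otimes\omega_B)$ is a signed sum of three such logarithms. If $R$ is classical, of any size, the probability of the label cancels and two logarithms remain. To the first we apply \eqref{eq:reg} conditionally on the label. In both cases the regularized variable $Z'$ obeys
\begin{equation}\label{eq:regZ}
|Z'|\leq b,\qquad [\E(Z-Z')^2]^{1/2}\leq3n^{-2}.
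\end{equation}
Letting $\delta\to0$ in the first inequality of \eqref{eq:reg} also shows that the mean and variance of $Z$ are uniform limits of continuous functions of $\omega_{RB}$, hence continuous.

Finally, Appendix~\ref{app} derives the following form of the Berry--Esseen theorem, valid for any $b>0$.

\begin{lemma}\label{lem:BE}
Let $Z$ be a sum of at most $n$ independent variables of modulus at most $b$, with mean $\mu$ and variance $v\geq0$. Then
\[
\Pr\{Z<\mu+z\sqrt v-Kb\}\leq\varepsilon-\frac2{\sqrt n},\qquad
\Pr\{Z>\mu+z\sqrt v+Kb\}\leq1-\varepsilon-\frac2{\sqrt n}.
\]
\end{lemma}

\section{Entanglement assisted classical capacity}\label{sec:ea}

An assisted code for $\bigotimes_{k=1}^n\cN_k^{A_k\to B_k}$ consists of a shared state, one encoding channel for each of $M$ equiprobable messages, and a POVM $\{\Lambda^m_{RB}\}$. Here $R$ is Bob's share, $A=A_1\cdots A_n$ and $B=B_1\cdots B_n$. The encoded states $\omega^m_{RA}$ all have the same marginal $\omega_R$, and may be entangled across the uses. Let $M_E(n,\varepsilon)$ be the largest $M$ compatible with average error at most $\varepsilon$.

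For a state $\rho$ on $A_k$, let $I_k(\rho)$ and $V_k(\rho)$ be the mean and variance of $Z(\omega_{RB_k}\|\omega_R\otimes\omega_{B_k})$, where $\omega_{RB_k}$ is the output of $\cN_k$ on a purification of $\rho$. Define
\begin{equation}\label{eq:GE}
G_E=\max_{\rho_1,\dots,\rho_n}\left\{\sum_{k=1}^nI_k(\rho_k)+\Phi^{-1}(\varepsilon)\sqrt{\sum_{k=1}^nV_k(\rho_k)}\right\}.
\end{equation}

\begin{theorem}\label{thm:ea}
For every $\varepsilon\in(0,1)$ there are $K$ and $n_0$ such that, for all $n\geq n_0$, all $d\geq 2$ and all channels $\cN_1,\dots,\cN_n$ with input and output dimensions at most $d$,
\begin{equation}
G_E-K\log(nd)\leq\log M_E(n,\varepsilon)\leq G_E+Kn^{2/5}\log^{7/5}(nd).
\end{equation}
\end{theorem}

For the converse we split the Stinespring isometry into a part of low information density, which no decoder can exploit, and a part whose norm is a Gaussian tail. Splitting off a part with a dominated Choi operator, and reading the information density on the environment, also occur in Ref.~\cite{BC}; for the latter see also \cite{FS}. A normal approximation around product reference inputs is used for the quantum capacity of low-noise channels in Ref.~\cite{LN}.

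Fix a code and a Stinespring isometry $U:A\to BE$, with $A,B,E$ finite dimensional. For operators $Y:A\to BE$ define the seminorm
\begin{equation}
\cn{Y}=\Big(\frac1M\sum_m\Tr\Lambda^m_{RB}\,Y\omega^m_{RA}Y^\dagger\Big)^{1/2}.
\end{equation}
The success probability is $\cn U^2$. With $\omega_A=\frac1M\sum_m\omega_A^m$ we have $\cn Y^2\leq\Tr\omega_AY^\dagger Y$. Thus a code with error at most $\varepsilon$ satisfies, for every $Y$,
\begin{equation}\label{eq:split}
\sqrt{1-\varepsilon}\leq\sqrt{\Tr\omega_AY^\dagger Y}+\cn{U-Y}.
\end{equation}
Fix once and for all a smooth nondecreasing function $h$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$.

\begin{lemma}\label{lem:cut}
Let $\rho,\sigma,\tau$ be positive definite operators on $A,B,E$, and let $\Tr_BY\rho Y^\dagger\leq\tau$. Consider the map
\begin{equation}\label{eq:K}
\cK(X)=(\log\tau-\log\sigma)X-X\log\rho ,
\end{equation}
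which is self-adjoint for the Hilbert--Schmidt product. For all real $r$ and $w\geq1$,
\begin{equation}
\cn{Y-h\big((\cK-r)/w\big)Y}\leq K\sqrt{e^r\Tr\sigma/M}.
\end{equation}
For unassisted codes ($R$ trivial), the same holds with $\cK(X)=-(\log\sigma)X$ whenever $\|Y\|\leq1$.
\end{lemma}

\begin{proof}
The function $\phi(x)=e^{x/2}[1-h(x/w)]$ and its derivative have $L^2$ norms at most $K$. Hence $\phi(x)=\int\hat\phi(t)e^{itx}dt$ with $\int|\hat\phi|\leq K$, and
\[
Y-h\big((\cK-r)/w\big)Y=e^{r/2}\int\hat\phi(t)e^{-itr}\,e^{(it-1/2)\cK}Y\,dt .
\]
Now $e^{(it-1/2)\cK}Y=\sigma^{1/2}X_t$, where $X_t=(\sigma^{-it}\otimes\tau^{it-1/2})Y\rho^{1/2-it}$ satisfies $\Tr_BX_tX_t^\dagger\leq\one_E$. This operator and the Choi operator of $\Tr_EX_t(\cdot)X_t^\dagger$ are complementary marginals of one vector, so they have the same norm. That Choi operator is therefore at most $\one$, which is the Choi operator of $\Tr(\cdot)\one_B$. It follows that
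\[
\Tr_EX_t\omega^m_{RA}X_t^\dagger\leq\omega_R\otimes\one_B .
\]
Since $\sum_m\Lambda^m=\one$, we get $\cn{\sigma^{1/2}X_t}^2\leq\Tr\sigma/M$, and the triangle inequality gives the claim. In the unassisted case take $X_t=\sigma^{-it}Y$. Then $\Tr_EX_t\omega^m_AX_t^\dagger\leq\one_B$ because its trace is at most one.
\end{proof}

We next choose $\rho,\sigma,\tau$. From now on, in this Section,
\begin{equation}
w=n^{2/5}\ell^{7/5},
\end{equation}
so that $\sqrt n\,b^2\leq Kw^2$. Let $U_k:A_k\to B_kE_k$ be a Stinespring isometry of $\cN_k$ with $\dim E_k\leq d^2$, and $U=\bigotimes_kU_k$. With a state $\rho_k$ we associate
\begin{equation}\label{eq:assoc}
\begin{aligned}
\sigma_k&=\cN_k(\rho_k)+\delta\one,&\qquad \tau_k&=\Tr_{B_k}U_k\rho_kU_k^\dagger+\delta\one,\\
\kappa_k&=\log\tau_k-\log\sigma_k,& X_k&=(\one-U_kU_k^\dagger)\kappa_kU_k,\qquad W_k=X_k^\dagger X_k .
\end{aligned}
\end{equation}
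Then $\|\kappa_k\|\leq b$ and $0\leq W_k\leq b^2$. The operator $W_k$ plays the role of a variance conditioned on the input. The next lemma makes the conditional mean an affine function of $W_k$. Its proof uses a tilted version of the Blahut--Arimoto map \cite{RISB}.

\begin{lemma}\label{lem:ref}
Let $J\subseteq\{1,\dots,n\}$ and let $\omega_k$, $k\in J$, be states on $A_k$. There are positive definite states $\rho_k$, reals $c_k$ and $s\in[w,w+\sqrt n\,b]$ such that, with $\theta=z/(2s)$,
\begin{align}
-\log\rho_k+U_k^\dagger\kappa_kU_k&=c_k\one-\theta W_k\qquad(k\in J),\label{eq:fix}\\
c\equiv\sum_{k\in J}c_k&\leq G_E-zs/2+Kw.\label{eq:c}
\end{align}
If $z<0$, then moreover $s^2=w^2+\sum_{k\in J}\Tr\omega_kW_k$.
\end{lemma}

\begin{proof}
For a tuple $(\rho_k)_{k\in J}$ put $a_k^2=\Tr\rho_kW_k$ and $a^2=\sum_ka_k^2$. Define $s^2=w^2+a^2$ if $z\geq0$, and $s^2=w^2+\sum_k\Tr\omega_kW_k$ if $z<0$. The map sending the tuple to the states proportional to $\exp(U_k^\dagger\kappa_kU_k+\theta W_k)$ is continuous. By Brouwer's theorem it has a fixed point, which gives \eqref{eq:fix}.

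Regard $\Psi=U_k\rho_k^{1/2}$ as a unit vector on $RB_kE_k$. By the Schmidt decomposition, the logarithm of its $E_k$ marginal acts on it as $\log\omega_{RB_k}$ does. So, if $\delta$ were $0$, the vector $\kappa_k\Psi-\Psi\log\rho_k$ would have component $I_k(\rho_k)$ along $\Psi$ and an orthogonal component of norm $\sqrt{V_k(\rho_k)}$. By \eqref{eq:reg}, restoring $\delta$ moves this vector by at most $2n^{-2}$. By \eqref{eq:fix} it then equals $[X_k+U_k(c_k-\theta W_k)]\rho_k^{1/2}$. Since $U_k^\dagger X_k=0$, we obtain
\[
|I_k(\rho_k)-c_k+\theta a_k^2|\leq2n^{-2},\qquad \big|\sqrt{V_k(\rho_k)}-a_k\big|\leq|\theta|b^2+2n^{-2}.
\]
As $\sqrt n\,|\theta|b^2\leq Kw$, the numbers $(\sum_{k\in J}V_k(\rho_k))^{1/2}$ and $a$ differ by at most $Kw$. Insert these $\rho_k$ in \eqref{eq:GE}, with pure states outside $J$, for which $I_k=V_k=0$. This gives
\[
c\leq G_E+\theta a^2-za+Kw=G_E-zs/2+\theta(a-s)^2+Kw .
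\]
If $z<0$ then $\theta<0$. If $z\geq0$ then $|a-s|\leq w$, so $\theta(a-s)^2\leq zw/2$.
\end{proof}

For this choice we have the following central limit theorem, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:clt}
In the setting of Lemma~\ref{lem:ref}, let $U_J,\rho_J,\sigma_J,\tau_J$ be the tensor products over $J$, let $\cK_J$ be the corresponding map \eqref{eq:K}, and put $S=\sum_{k\in J}W_k$. If $y\equiv r-c\geq-|z|s$, then $Y_J=h((\cK_J-r)/w)U_J$ satisfies
\begin{equation}
Y_J^\dagger Y_J\leq F(S)+Kn^{-1/5}\one,\qquad F(v)\equiv\Pr\{\sqrt v\,\xi-\theta v>y-w\},
\end{equation}
where $\xi$ is a standard normal variable.
\end{lemma}

When $\varepsilon<1/2$ we also need $S$ to be concentrated, which can fail for a correlated input. We restore concentration by conditioning on a few systems, in the manner of Refs.~\cite{RT,BH}.

\begin{lemma}\label{lem:pin}
For every state $\omega_A$ there is a procedure that measures at most $q\leq Kw/\ell$ distinct systems $A_k$, each in an orthonormal basis, with system and basis determined by the earlier outcomes, and has the following property. With probability at least $1-1/n$ the record $x$ of outcomes is \emph{good}, meaning that the conditional state $\omega^x$ of the unmeasured systems $J$ satisfies
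\begin{equation}\label{eq:conc}
\Tr\omega^x(\sqrt S-s)^2\leq Kw^2,\qquad S=\sum_{k\in J}W_k,\quad s^2=w^2+\Tr\omega^xS,
\end{equation}
for all operators $0\leq W_k\leq b^2$ on $A_k$.
\end{lemma}

\begin{proof}
Put $\gamma=w^4/(n^2\ell^4)$. Call a state decorrelated if, for every choice of local orthonormal bases, the mutual informations of the outcomes $O_k$ obey $\sum_{k\neq l}I(O_k{:}O_l)\leq\gamma n^2$. If the current state is not decorrelated, the Holevo bound gives a system $k$ and a basis with $\sum_{l\neq k}I(O_k{:}A_l)>\gamma n$. Measure that system, remove it and repeat.

The sum of the entropies of the unmeasured single systems lies in $[0,n\ell]$, and each step lowers its conditional expectation by at least $\gamma n$. From any starting state the expected number of steps is thus at most $\ell/\gamma$. By Markov's inequality, each batch of $\lceil2\ell/\gamma\rceil$ steps reaches a decorrelated state with conditional probability at least $1/2$. Stop after at most $\lceil\log_2n\rceil$ batches. The failure probability is at most $1/n$, and $q\leq K(\log n+\ell^2/\gamma)\leq Kw/\ell$.

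In a decorrelated state measure each $W_k$ in an eigenbasis, with result $y_k\in[0,b^2]$. The inequality $\sum(\sqrt P-\sqrt Q)^2\leq D(P\|Q)$ and the triangle inequality give, for $k\neq l$,
\[
(\E y_ky_l)^{1/2}\leq(\E y_k\,\E y_l)^{1/2}+b^2I(O_k{:}O_l)^{1/2}.
\]
By Minkowski's inequality, $(\E S^2)^{1/2}\leq\E S+b^2n\sqrt\gamma+b^2\sqrt n\leq\E S+Kw^2$. Hence $\E(S-s^2)^2=\operatorname{Var}S+w^4\leq Ks^2w^2$. Now use $|\sqrt S-s|\leq|S-s^2|/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ea}]
For the direct part, use purifications of maximizers in \eqref{eq:GE}. The variable in \eqref{eq:direct} is a sum $Z$ of $n$ independent terms. By \eqref{eq:regZ}, the sum $Z'$ of their regularizations is within $3/n$ of $Z$ in $L^2$. So the means and standard deviations differ by at most $3/n$, and $\Pr\{|Z-Z'|>1\}\leq9/n^2$. Lemma~\ref{lem:BE} gives $\Pr\{Z<r\}\leq\varepsilon-n^{-1/2}$ for $r=G_E-K\ell$. Take $M=\lceil e^r/\sqrt n\rceil$.

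For the converse part, take a code with error at most $\varepsilon$ and apply Lemma~\ref{lem:pin} to its average input $\omega_A$. The measurement serves only to decompose $U$, and the code is not modified. Each record $x$ determines a set $J$ of unmeasured systems and a product vector $|x\rangle$ on $J^c$. The projections $P_x=|x\rangle\langle x|\otimes\one_J$ sum to $\one$, and there are at most $d^q$ of them. Records of probability zero count as not good. Put
\[
r=\log M-3q\log d-2\log n\geq\log M-Kw .
\]
For good $x$, apply Lemma~\ref{lem:ref} to the single-system marginals of $\omega^x$ and set $Y_x=U_{J^c}|x\rangle\langle x|\otimes Y_J$, with $Y_J$ as in Lemma~\ref{lem:clt}. For the other records set $Y_x=UP_x$. Let $Y=\sum_xY_x$.

For good $x$, Lemma~\ref{lem:cut} applies to $UP_x$ with the operators $\one\otimes\rho_J$, $\one\otimes\sigma_J$ and $\one\otimes\tau_J$. The second has trace at most $d^q(1+\delta d)^n\leq e\,d^q$. Therefore
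\begin{equation}\label{eq:low}
\cn{U-Y}\leq d^q\,K\sqrt{d^qe^r/M}=K/n .
\end{equation}
Two different records first differ at a system that both have measured in the same basis. So $Y_x^\dagger Y_{x'}=0$ for $x\neq x'$, and
\begin{equation}\label{eq:high}
\Tr\omega_AY^\dagger Y\leq\frac1n+\max_{x\ \rm good}\Tr\omega^xY_J^\dagger Y_J .
\end{equation}

Let $\lambda\geq1$ be a constant to be chosen, and suppose that $\log M\geq G_E+(\lambda+K_1)w$. If $K_1=K_1(\varepsilon)$ is large enough, \eqref{eq:c} gives $y-w\geq zs/2+\lambda w$ for every good $x$. Lemma~\ref{lem:clt} then applies. With $u=\sqrt v/s$ and $\mu=w/s\in[n^{-1/10}/13,1]$ we have
\begin{equation}\label{eq:F}
F(v)\leq\Pr\{u\xi>z(1+u^2)/2+\lambda\mu\}.
\end{equation}
We claim that, for a suitable $\lambda=\lambda(\varepsilon)$,
\begin{equation}\label{eq:gap}
\Tr\omega^xF(S)\leq1-\varepsilon-n^{-1/10}/K .
\end{equation}
If $z\geq0$, use $(1+u^2)/2\geq u$ and $v\leq nb^2$. They give $F(v)\leq1-\Phi(z+w/(\sqrt n\,b))$, which implies \eqref{eq:gap}.

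If $z<0$, let $v$ have the law of $S$ in $\omega^x$, independently of $\xi$. The numbers $s$ of Lemmas~\ref{lem:ref} and \ref{lem:pin} coincide, so $\E u^2\leq1$ and $\E(u-1)^2\leq K\mu^2$. Put $m_0=2(1+|z|)/(1-\varepsilon)$. When $\lambda\mu\geq m_0$, Markov's inequality in \eqref{eq:F} gives $\E F\leq(1+|z|)/(\lambda\mu)\leq(1-\varepsilon)/2$. When $\lambda\mu<m_0$, we use
\[
F(v)\leq1-\Phi(z+\lambda\mu/2)+(4+|z|)(u-1)^2 .
\]
This is trivial for $u\notin[1/2,2]$. For $u\in[1/2,2]$ it holds because the threshold for $\xi$ in \eqref{eq:F} is $z+z(u-1)^2/(2u)+\lambda\mu/u$. Since $\Phi'$ is bounded below on $[z,z+m_0]$, averaging gives $\E F\leq1-\varepsilon-\lambda\mu/K+K\mu^2$, with $K$ independent of $\lambda$. For large $\lambda$ this is at most $1-\varepsilon-\mu$, which proves \eqref{eq:gap}.

Combining \eqref{eq:split}, \eqref{eq:low}, \eqref{eq:high}, \eqref{eq:gap} and Lemma~\ref{lem:clt}, we get
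\[
\sqrt{1-\varepsilon}\leq\big(1-\varepsilon-n^{-1/10}/K+Kn^{-1/5}\big)^{1/2}+K/n .
\]
This is false for $n\geq n_0(\varepsilon)$. Hence $\log M<G_E+(\lambda+K_1)w$.
\end{proof}

\begin{remark}
The remainder is $o(\sqrt n)$ whenever $\log d=o(n^{1/14})$. Even for identical channels this covers dimensions growing faster than any power of $n$, a regime outside Refs.~\cite{FS,BC}.
\end{remark}

\begin{remark}
Let $C_E(\cN_k)=\max_\rho I_k(\rho)$. For bounded $d$ and every $\varepsilon$, the rate $\frac1n\log M_E(n,\varepsilon)$ equals $\frac1n\sum_kC_E(\cN_k)+O(n^{-1/2})$, whether or not this average converges. Theorem~1 of \cite{OM} is written with one input common to all uses, and read literally it gives too small a value. For example, let $\cN_k$ measure which summand of $\mathbb C^2\oplus\mathbb C^2$ is occupied, transmit the first summand for odd $k$ and the second for even $k$, and output $|0\rangle$ otherwise. Then $C_E(\cN_k)=2\log2$. An input with weight $p$ on the discarded summand has $I_k\leq(2-p)\log2$, by concavity of the conditional entropy. So a common input yields at most $\frac32\log2$ per use.
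\end{remark}

\section{Unassisted classical capacity}\label{sec:un}

As in Ref.~\cite{OM}, we now remove the shared state and require the codewords to be separable across the uses. The decoder is arbitrary. Let $M(n,\varepsilon)$ be the largest number of messages at average error at most $\varepsilon$. Define
\begin{equation}\label{eq:G}
G=\sup\left\{\sum_{k=1}^nD(\omega_{X_kB_k}\|\omega_{X_k}\otimes\omega_{B_k})+\Phi^{-1}(\varepsilon)\sqrt{\sum_{k=1}^nV(\omega_{X_kB_k}\|\omega_{X_k}\otimes\omega_{B_k})}\right\},
\end{equation}
where $\omega_{X_kB_k}=\sum_xp_k(x)|x\rangle\langle x|\otimes\cN_k(\rho_k^x)$ and the supremum is over one finite ensemble for each use.

\begin{theorem}\label{thm:un}
For every $\varepsilon\in(0,1)$ there are $K$ and $n_0$ such that, for all $n\geq n_0$, all $d\geq2$ and all channels $\cN_1,\dots,\cN_n$ with output dimensions at most $d$ and arbitrary input dimensions,
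\begin{equation}
|\log M(n,\varepsilon)-G|\leq K\log(nd).
\end{equation}
\end{theorem}

We test each codeword against one of polynomially many reference outputs. For identical classical channels such a family comes from a net of output distributions \cite{TT13}. Here a net would be exponentially large, and we use a path of fixed points instead.

\begin{lemma}\label{lem:path}
There are at most $n^3+1$ positive definite operators $\sigma^{(j)}$ on $B$, of trace at most $e$, such that every product output $\alpha=\bigotimes_k\cN_k(\rho_k)$ satisfies, for some $j$,
\[
\Pr\{Z(\alpha\|\sigma^{(j)})>G+K\ell\}\leq1-\varepsilon-2/\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $\mathcal S_k$ be the closure of the set of outputs of $\cN_k$, a compact convex set. By continuity, allowing ensembles in $\mathcal S_k$ does not change $G$. For $\alpha,\bar\alpha\in\mathcal S_k$, let $D'(\alpha,\bar\alpha)$ and $V'(\alpha,\bar\alpha)$ be the mean and variance of the variable obtained from $Z(\alpha\|\bar\alpha+\delta\one)$ by regularizing the eigenvalues of $\alpha$. This variable has modulus at most $b$ and is pointwise at least $Z(\alpha\|\bar\alpha+\delta\one)$. Both $D'$ and $V'$ are continuous.

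Fix a real parameter $\theta_k$. Send $\bar\alpha$ to the convex hull of the maximizers of $D'(\cdot,\bar\alpha)+\theta_kV'(\cdot,\bar\alpha)$ on $\mathcal S_k$. This correspondence has nonempty compact convex values and a closed graph, so by Kakutani's theorem it has a fixed point $\bar\alpha_k$. Thus $\bar\alpha_k$ is the average of a finite ensemble, and there is a number $c_k$ with
\begin{equation}\label{eq:kak}
D'(\alpha,\bar\alpha_k)+\theta_kV'(\alpha,\bar\alpha_k)\leq c_k\qquad(\alpha\in\mathcal S_k),
\end{equation}
where equality holds on the ensemble. Fix one such ensemble for each pair $(k,\theta_k)$, and let $a_k^2$ be its average of $V'$. By the equality case and the law of total variance, its variable $Z'$ from \eqref{eq:regZ} has mean $c_k-\theta_ka_k^2$ and variance between $a_k^2$ and $(1+\theta_k^2b^2)a_k^2$.

Consider the grid $s=b(1+i/n)$, $i=0,\dots,n^2$. Start with $\theta_k=z/(2b)$ for all $k$, and pass from each value $z/(2s)$ to the next by changing the $\theta_k$ one at a time. This gives $n^3+1$ stages $j$, with $\sigma^{(j)}=\bigotimes_k(\bar\alpha_k+\delta\one)$ of trace at most $(1+\delta d)^n\leq e$. At a given stage let $s$ be the smallest grid value in use, $\theta=z/(2s)$, $c=\sum_kc_k$ and $a^2=\sum_ka_k^2$. Then $|\theta_k|\leq|\theta|\leq|z|/(2b)$ and $|\theta_k-\theta|\leq|z|/(2nb)$. Inserting the ensembles in \eqref{eq:G} and using \eqref{eq:regZ} gives
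\begin{align*}
c&\leq G+\theta a^2-za+K\ell=G-zs/2+\theta(a-s)^2+K\ell&&(z\geq0),\\
c&\leq G+\theta a^2+|z|a\sqrt{1+\theta^2b^2}+K\ell\leq G-zs/2+K\ell&&(z<0),
\end{align*}
where in the last step we maximized over $a$.

For the given $\alpha=\bigotimes_k\alpha_k$, put $\mu=\sum_kD'(\alpha_k,\bar\alpha_k)$ and $v=\sum_kV'(\alpha_k,\bar\alpha_k)$. By \eqref{eq:kak}, $\mu+z\sqrt v\leq c+zs/2-\theta(\sqrt v-s)^2+K\ell$. Hence
\[
\mu+z\sqrt v\leq G+|\theta|(\zeta-s)^2+K\ell,
\]
where $\zeta=a$ if $z\geq0$ and $\zeta=\sqrt v$ if $z<0$. The quantity $\sqrt{b^2+\zeta^2}-s$ is nonnegative at the first stage and nonpositive at the last. Between consecutive stages $\zeta^2$ changes by at most $b^2$ and $s$ by at most $b/n$, so this quantity changes by at most $b$. At some stage, therefore, $|\zeta-s|\leq2b$ and $\mu+z\sqrt v\leq G+K\ell$. Lemma~\ref{lem:BE} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
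The direct part is that of Theorem~\ref{thm:ea}, applied to ensembles within $1$ of the supremum in \eqref{eq:G}.

For the converse part, the success probability is linear in each codeword, so it suffices to bound it for product codewords. Apply \eqref{eq:test} to message $m$, with $T=\Lambda^m$, the operator $\sigma^{(j(m))}$ of Lemma~\ref{lem:path}, $r=G+K\ell$ and $r'=r+\log n$. Since $\sum_m\Tr\Lambda^m\sigma^{(j(m))}\leq\sum_j\Tr\sigma^{(j)}$, the success probability is at most
\[
1-\varepsilon-\frac2{\sqrt n}+\frac1n+\frac{n(n^3+1)e^{r+1}}M .
\]
This is below $1-\varepsilon$ if $M\geq n^6e^r$.
\end{proof}

\begin{remark}
The order $\log n$ cannot be lowered. For identical binary symmetric channels and $\varepsilon=1/2$, the difference is $\frac12\log n+O(1)$ \cite{PPV}. For identical channels Theorem~\ref{thm:un} also accounts for the $n^{1/3}$ gain of product codes found in Ref.~\cite{SF}: up to $O(\log n)$, it is contained in $G$.
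\end{remark}

\section{Memoryless but not identical Gaussian lossy channels}\label{sec:bos}

Let $\cN_k$ be the pure-loss channel with transmissivity $\eta_k\in[\eta_0,1-\eta_0]$, where $\eta_0>0$. Under a constraint on the mean energy alone, already the first-order rate depends on $\varepsilon$ \cite{WW}. We therefore fix $N>0$ and require every channel input to be supported on states with at most $nN$ photons in total. Codewords may be entangled across the modes, also without assistance. In this Section constants depend only on $\varepsilon$, $N$ and $\eta_0$.

Set $a=1$ for assisted and $a=0$ for unassisted codes, and let $M_a(n,\varepsilon)$ be the largest number of messages. With $g(x)=(x+1)\log(x+1)-x\log x$, so that $g'(x)=\log(1+1/x)$, define
\begin{align}
C(\eta,x)&=g(\eta x)+a\,[g(x)-g((1-\eta)x)],\\
W(\eta,x)&=\eta(1-\eta)\,[g'(\eta x)+a\,g'((1-\eta)x)]^2 .
\end{align}
We have $\partial_x^2C<0$, because $g''(x)=-1/(x(1+x))$ and $(1-\eta)/(1+(1-\eta)x)<1/(1+x)$. Moreover $\partial_xC$ decreases from $\infty$ to $0$, with both limits uniform in $\eta\in[\eta_0,1-\eta_0]$. So the equations
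\begin{equation}\label{eq:water}
\partial_xC(\eta_k,N_k)=\beta,\qquad\sum_{k=1}^nN_k=nN
\end{equation}
have a unique solution. Some $N_k$ is at most $N$ and some is at least $N$. Hence $\beta$, and with it every $N_k$, stays in a fixed compact subset of $(0,\infty)$.

\begin{theorem}\label{thm:bos}
For $a\in\{0,1\}$ and $\varepsilon\in(0,1)$, uniformly over the transmissivities,
\begin{equation}
\log M_a(n,\varepsilon)=\sum_{k=1}^nC(\eta_k,N_k)+\Phi^{-1}(\varepsilon)\sqrt{\sum_{k=1}^nN_kW(\eta_k,N_k)}+O(\log n).
\end{equation}
\end{theorem}

Write $C_n$ and $v_n$ for the two sums and $G_n=C_n+z\sqrt{v_n}$. Note that $n/K\leq v_n\leq Kn$. On Fock states the Stinespring isometry is
\[
U|\mathbf m\rangle=\sum_{\mathbf j}\sqrt{P(\mathbf j|\mathbf m)}\,|\mathbf j\rangle_B|\mathbf m-\mathbf j\rangle_E,
\]
where the $j_k$ are independent binomial variables with parameters $(m_k,\eta_k)$. Let $p_x(j)=x^j/(1+x)^{j+1}$ be the thermal distribution, so that $-\log p_x(j)=g(x)+g'(x)(j-x)$. For $\mathbf x=(x_1,\dots,x_n)$ put
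\[
\imath_{\mathbf x}(\mathbf m,\mathbf j)=\sum_k\big[-\log p_{\eta_kx_k}(j_k)-a\log p_{x_k}(m_k)+a\log p_{(1-\eta_k)x_k}(m_k-j_k)\big].
\]
Let $Q$ be the law of $(\mathbf m,\mathbf j)$ when the $m_k$ are independent with laws $p_{N_k}$. Let $P$ be $Q$ conditioned on $nN-K_0\leq|\mathbf m|\leq nN$, where $|\mathbf m|=\sum_km_k$. By the Berry--Esseen theorem, this event has probability at least $n^{-1/2}$ for a large enough constant $K_0$ and all large $n$. Thus
\begin{equation}\label{eq:PQ}
P\leq\sqrt n\,Q .
\end{equation}

\begin{lemma}\label{lem:bos}
For large $n$ the following hold.
\begin{enumerate}
\item[(i)] With $\mathbf N=(N_1,\dots,N_n)$, we have $P\{\imath_{\mathbf N}<G_n-K\log n\}\leq\varepsilon-1/(K\sqrt n)$.
\item[(ii)] There are two vectors $\mathbf x^+,\mathbf x^-$ such that each $\mathbf m$ with $|\mathbf m|\leq nN$ satisfies, for one of the two signs,
\[
\Pr\{\imath_{\mathbf x^\pm}>G_n+K\mid\mathbf m\}\leq1-\varepsilon-1/(K\sqrt n).
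\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $t=O(n^{-1/2})$ define $\mathbf x$ by $\partial_xC(\eta_k,x_k)=\beta-tW(\eta_k,N_k)$. Then $x_k=N_k+O(|t|)$ uniformly in $k$. Put $\Delta=\sum_k(m_k-N_k)W(\eta_k,N_k)$. Given $\mathbf m$ with $|\mathbf m|\leq nN$, the variable $\imath_{\mathbf x}$ is a constant plus one independent bounded term per photon. So Lemma~\ref{lem:BE} applies, with a constant in place of $b$ and $\lceil nN\rceil$ in place of $n$. The conditional mean and variance are
\begin{align*}
\mu&=\sum_k[C(\eta_k,x_k)+\partial_xC(\eta_k,x_k)(m_k-x_k)]=C_n+\beta(|\mathbf m|-nN)-t\Delta+O(nt^2),\\
v&=\sum_km_kW(\eta_k,x_k)=v_n+\Delta+O(n|t|).
\end{align*}
In particular $|\sqrt v-\sqrt{v_n}|\leq|\Delta|/\sqrt{v_n}+O(1)$.

For (ii) take $t=\pm|z|/\sqrt{v_n}$, with the sign of $\Delta$. Then $\mu+z\sqrt v\leq G_n+O(1)$.

For (i) take $t=0$. Bernstein's inequality for geometric variables gives $Q\{|\Delta|>K\sqrt{n\log n}\}\leq n^{-2}$. By \eqref{eq:PQ}, we have $\mu+z\sqrt v\geq G_n-K\sqrt{\log n}$ outside an event of $P$-probability at most $n^{-3/2}$. In both cases Lemma~\ref{lem:BE} gives the claim.
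\end{proof}

\subsection{Entanglement assisted classical capacity}

\begin{proof}[Proof of Theorem~\ref{thm:bos} for $a=1$]
For the direct part, use \eqref{eq:direct} with a purification of $\rho=\sum_{\mathbf m}P(\mathbf m)|\mathbf m\rangle\langle\mathbf m|$, which obeys the cutoff. After the isometry the state is $\sum\sqrt{P(\mathbf m,\mathbf j)}\,|\mathbf m\rangle_R|\mathbf j\rangle_B|\mathbf m-\mathbf j\rangle_E$. Any two labels determine the third, so the three marginals are diagonal in the Fock basis, with eigenvalues $P_R,P_B,P_E$. The variable in \eqref{eq:direct} is therefore
\[
Z=\log P_E(\mathbf m-\mathbf j)-\log P_R(\mathbf m)-\log P_B(\mathbf j),\qquad(\mathbf m,\mathbf j)\sim P .
\]
The same expression with the marginals of $Q$ is $\imath_{\mathbf N}$. By \eqref{eq:PQ} and $P\{P_E<Q_E/n\}\leq1/n$, we have $Z\geq\imath_{\mathbf N}-2\log n$ with probability at least $1-1/n$. Lemma~\ref{lem:bos}(i) and \eqref{eq:direct}, with $M=\lceil e^r/n\rceil$, give $\log M_1\geq G_n-K\log n$.

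For the converse part, restrict $A,B,E$ to their finite-dimensional subspaces with at most $nN$ photons. Assign to each $\mathbf m$ a sign as in Lemma~\ref{lem:bos}(ii), and let $\Pi_\pm$ project on the corresponding Fock states. Let $\rho_\pm,\sigma_\pm,\tau_\pm$ be the restrictions of the thermal products with means $x_k^\pm$, $\eta_kx_k^\pm$ and $(1-\eta_k)x_k^\pm$. Loss maps thermal states to thermal states and creates no photons, so $\Tr_BU\Pi_\pm\rho_\pm\Pi_\pm U^\dagger\leq\tau_\pm$. Each operator $|\mathbf j,\mathbf m-\mathbf j\rangle\langle\mathbf m|$ is an eigenvector of the map $\cK_\pm$ in \eqref{eq:K}, with eigenvalue $\imath_{\mathbf x^\pm}(\mathbf m,\mathbf j)$.

Put $r=G_n+K+1$, with $K$ from Lemma~\ref{lem:bos}(ii), and $Y=\sum_\pm h(\cK_\pm-r)(U\Pi_\pm)$. The vectors $Y|\mathbf m\rangle$ are mutually orthogonal, so $\|Y\|^2\leq1-\varepsilon-1/(K\sqrt n)$. By \eqref{eq:split} and Lemma~\ref{lem:cut},
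\[
\sqrt{1-\varepsilon}\leq\sqrt{1-\varepsilon-1/(K\sqrt n)}+K\sqrt{e^r/M}.
\]
Hence $M\leq Kne^r$.
\end{proof}

\subsection{Unassisted classical capacity}

\begin{proof}[Proof of Theorem~\ref{thm:bos} for $a=0$]
For the direct part we use an analogue of the shell codes for the Gaussian channel \cite{PPV}. A thermal product is a mixture of coherent states and commutes with the total photon number. So the state $\rho$ above is a mixture of coherent states projected on a definite total photon number $T\leq nN$. Each of these has $T$ photons in a single collective mode. By Carath\'eodory's theorem finitely many such states suffice, and we take them as the ensemble.

The isometry maps the creation operator of a collective mode to the sum of a creation operator on $B$ and one on $E$. By the binomial theorem, each output then has rank at most $nN+1$. The variable in \eqref{eq:direct} is $Z=\log\lambda-\log P_B(\mathbf j)$, where $\lambda$ is an eigenvalue of the selected output and $\mathbf j\sim P_B$. The rank bound gives $\lambda\geq1/(n(nN+1))$ with probability at least $1-1/n$. On that event \eqref{eq:PQ} gives
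\[
Z\geq-\log Q_B(\mathbf j)-K\log n=\imath_{\mathbf N}-K\log n,
\]
and Lemma~\ref{lem:bos}(i) applies as before.

The converse part is that for $a=1$, with $\cK_\pm(X)=-(\log\sigma_\pm)X$ and the last sentence of Lemma~\ref{lem:cut}.
\end{proof}

\begin{remark}
The lower bounds of Refs.~\cite{OM,WRG} use thermal inputs. Their relative entropy variance is that of $\imath_{\mathbf N}$ under $Q$, namely $v_n+\beta^2\sum_kN_k(N_k+1)$. The second term comes from fluctuations of the total photon number, and Theorem~\ref{thm:bos} removes it. For $\varepsilon<1/2$ our codes thus exceed those bounds by an amount of order $\sqrt n$, while obeying a stricter energy constraint.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Example 1}

Suppose that $\cN_k\to\cN$ in fixed dimensions, and that the mutual information of $\cN$ has a unique maximizer $\rho_*$, with variance $V_*$. Maximizers in \eqref{eq:GE} satisfy $\sum_k[C_E(\cN_k)-I_k(\rho_k)]=O(\sqrt n)$. By compactness and continuity, all but $o(n)$ of them lie in any given neighborhood of $\rho_*$. The same holds for maximizers of the individual $I_k$. Hence
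\begin{equation}
\log M_E(n,\varepsilon)=\sum_{k=1}^nC_E(\cN_k)+\Phi^{-1}(\varepsilon)\sqrt{nV_*}+o(\sqrt n).
\end{equation}

Without uniqueness, adding up the dispersions of the single channels can be wrong at order $\sqrt n$. Take classical channels with six inputs and four outputs. Two inputs produce the uniform distributions on $\{0,1\}$ and $\{2,3\}$. The other four produce the cyclic shifts of $(1-3p_k,p_k,p_k,p_k)$, where $p_k<1/4$ makes the entropy equal to $\log2-2^{-k}$. The capacity of the $k$th channel is $\log2+2^{-k}$. Optimal input distributions use only the last four letters, and their variance tends to a positive limit. Yet the first two letters give information $\log2$ with variance zero. So for $\varepsilon<1/2$ both $G_E$ and $G$ lie in $[n\log2,\,n\log2+1]$, and there is no $\sqrt n$ term. The joint optimization in \eqref{eq:GE} and \eqref{eq:G} is therefore necessary.

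\subsection{Example 2}

Ref.~\cite{OM} studied two lossy sequences numerically. The first is $\eta_k=\eta+\bar\eta\,e^{-(k-1)^2/\Delta}$, with $0<\eta,\bar\eta<1/2$ and $\Delta>0$. Here $\sum_k|\eta_k-\eta|<\infty$, and \eqref{eq:water} gives $N_k=N+O(1/n+|\eta_k-\eta|)$. Theorem~\ref{thm:bos} yields the same expansions as for identical channels:
\begin{align}
\log M_0&=n\,g(\eta N)+z\sqrt{nN\eta(1-\eta)}\;g'(\eta N)+O(\log n),\\
\log M_1&=n\,[g(N)+g(\eta N)-g((1-\eta)N)]\notag\\
&\quad+z\sqrt{nN\eta(1-\eta)}\;[g'(\eta N)+g'((1-\eta)N)]+O(\log n).
\end{align}

The second is $\eta_k=\eta((k-1)/\Delta)$, with $\eta(\varphi)=\eta+\bar\eta|\cos\varphi|$. If $\pi\Delta$ is irrational, the phases are equidistributed modulo $\pi$. Let $N(\varphi)$ solve $\partial_xC(\eta(\varphi),N(\varphi))=\beta$, with $\beta$ fixed by $\frac1\pi\int_0^\pi N(\varphi)d\varphi=N$. By monotonicity the multiplier in \eqref{eq:water} converges to this $\beta$. The capacity and the dispersion are then
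\begin{equation}
\lim_{n\to\infty}\frac{C_n}n=\int_0^\pi C(\eta(\varphi),N(\varphi))\frac{d\varphi}\pi,\qquad
\lim_{n\to\infty}\frac{v_n}n=\int_0^\pi N(\varphi)W(\eta(\varphi),N(\varphi))\frac{d\varphi}\pi .
\end{equation}

\section{Conclusion}\label{sec:con}

We obtained matching second-order bounds for arbitrary sequences of finite-dimensional channels, with entanglement assistance or with separable inputs, and for lossy bosonic channels under a photon number cutoff. In the finite-dimensional assisted problem, resource states that are products across the uses are optimal to second order however the channels vary.

We do not know whether the remainder in the upper bound of Theorem~\ref{thm:ea} can be reduced to $O(\log(nd))$. General infinite-dimensional channels with an energy constraint also remain open, since Section~\ref{sec:bos} relies on the Fock-basis structure of pure loss.

\appendix
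\section{Second-order asymptotics}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:BE}]
Write the shift as $\lambda b$, and choose $m_1>|z|$ with $(m_1-|z|)^{-2}\leq\frac12\min\{\varepsilon,1-\varepsilon\}$. If $\lambda b\geq m_1\sqrt v$, Chebyshev's inequality gives both claims for large $n$.

Otherwise use the Berry--Esseen theorem \cite{Feller}. The third absolute central moments sum to at most $2bv$, so the standardized distribution function is within $12b/\sqrt v$ of $\Phi$. Choose $\lambda$ so that $\lambda\Phi'\geq14$ on $[z-m_1,z+m_1]$. Then $|\Phi(z\pm\lambda b/\sqrt v)-\varepsilon|\geq14b/\sqrt v$. The remaining margin $2b/\sqrt v$ is at least $2/\sqrt n$, because $v\leq nb^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Since $|\theta|\leq|z|/(2w)$, we have $|\theta|b\leq1$ for $n\geq n_0$.

\textbf{(One use)} Drop the index $k$. By \eqref{eq:fix}, the map \eqref{eq:K} for this use, minus the constant $c_k$, is
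\[
\mathcal D(Y)=\kappa Y+YL,\qquad L=-U^\dagger\kappa U-\theta W,\qquad\|L\|\leq2b .
\]
Hence $\|\mathcal D(Y)\|\leq3b\|Y\|$, and $U(t)\equiv e^{it\mathcal D}U=e^{it\kappa}Ue^{itL}$ is an isometry whose $j$th derivative has norm at most $(3b)^j$. We have $\mathcal D(U)=X-\theta UW$, $U^\dagger X=0$ and $U^\dagger\kappa X=W$. Therefore
\[
U^\dagger\mathcal D(U)=-\theta W,\qquad
\mathcal D(U)^\dagger\mathcal D(U)=W+\theta^2W^2,\qquad
U^\dagger\mathcal D^2(U)=W-\theta\,U^\dagger\mathcal D(UW).
\]
The last two operators differ from $W$ by at most $3|\theta|b^3$. Put $T=|t|+|t'|$ and $\zeta=-i(t-t')\theta-(t-t')^2/2$. Taylor's theorem gives
\[
\|U(t')^\dagger U(t)-\one-\zeta W\|\leq Kb^3(|\theta|T^2+T^3).
\]
Since $\operatorname{Re}\zeta\leq0$, we also have $\|e^{\zeta W}-\one-\zeta W\|\leq|\zeta|^2b^4/2$. For $bT\leq1$ it follows that
\begin{equation}\label{eq:one}
\|U(t')^\dagger U(t)-e^{\zeta W}\|\leq Kb^3(T^2/w+T^3).
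\end{equation}
For $bT>1$ this holds as well, because both operators are contractions.

\textbf{(All uses)} We have $U_J(t)\equiv e^{it(\cK_J-c)}U_J=\bigotimes_{k\in J}U_k(t)$. Replacing one contraction at a time, \eqref{eq:one} gives
\begin{equation}\label{eq:all}
\|U_J(t')^\dagger U_J(t)-e^{\zeta S}\|\leq Knb^3(T^2/w+T^3).
\end{equation}

\textbf{(Smoothing)} The spectrum of $\cK_J-c$ lies in $[-3nb,3nb]$. Put $\Gamma=3nb+|z|s+w\leq Knw$ and
\[
f(x)=h\big((x-y)/w\big)-h\big((x-y-\Gamma)/w\big).
\]
Then $0\leq f\leq1$, and $f=0$ on $(-\infty,y-w]$. Since $y\geq-|z|s$, the second term vanishes on the spectrum. Writing $f(x)=\int\hat f(t)e^{itx}dt$, we thus have $Y_J=\int\hat f(t)U_J(t)dt$.

Integration by parts gives $|\hat f(t)|\leq\min\{\Gamma,2/|t|\}\,|\widehat{h'}(wt)|$, and $\widehat{h'}$ is a fixed rapidly decreasing function. Consequently
\[
\int|\hat f(t)|\,dt\leq K\log n,\qquad\int|t|^j|\hat f(t)|\,dt\leq Kw^{-j}\quad(j=1,2,3).
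\]
For $v\geq0$ we have $e^{\zeta v}=\E\,e^{i(t-t')(\sqrt v\,\xi-\theta v)}$, so that
\[
\iint\overline{\hat f(t')}\hat f(t)\,e^{\zeta v}\,dt\,dt'=\E f(\sqrt v\,\xi-\theta v)^2\leq F(v).
\]
Integrating the operator in \eqref{eq:all} against $\overline{\hat f(t')}\hat f(t)$ now gives $Y_J^\dagger Y_J\leq F(S)+Knb^3w^{-3}\log n$. The last term is at most $Kn^{-1/5}$.
\end{proof}

\end{document}
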